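\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cco}{\overline{\mathrm{co}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Factoring Asplund operators without coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short, self-contained proof of the theorem of Causey and Navoyan which describes when an operator factors through a Banach space having the same Szlenk index as the operator. Their hypothesis that the domain has a shrinking basis is weakened to separability. Their three cases all follow from one criterion: if $0<\xi<\omega_1$, an operator $A$ of index $\omega^\xi$ has such a factorization exactly when there is $\gamma<\omega^\xi$ with $Sz(A,2^{-n})\leqslant\gamma^n$ for every $n$.
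\end{abstract}

\maketitle

\section{Introduction}

Ever since Davis, Figiel, Johnson, and Pe\l czy\'nski \cite{DFJP} factored weakly compact operators through reflexive spaces, it has been natural to ask which properties of an operator can be passed on to a space through which it factors. Re\u{\i}nov, Heinrich, and Stegall each proved that being Asplund is such a property (see \cite{Brooker} for references). The Szlenk index makes the question quantitative. Brooker \cite{Brooker} proved that an operator of index $\omega^\xi$ factors through a space of index at most $\omega^{\xi+1}$, and that for some $\xi$ the increase cannot be avoided. Causey and Navoyan \cite[Theorem 1.1]{CN} determined when it can be avoided, provided the domain has a shrinking basis or a shrinking finite dimensional decomposition. As they note, their case $\xi=1$ goes back to Kutzarova and Prus \cite{KP}.

The purpose of this note is to give an elementary proof of the Causey--Navoyan theorem. The proof applies to every separable domain.

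\begin{theorem}\label{main} Let $X$ be a separable Banach space, let $0<\xi<\omega_1$, and let $A:X\to Y$ be an operator with $Sz(A)=\omega^\xi$.
\begin{enumerate}[(i)]
\item If $\xi=\omega^\zeta$ for a limit ordinal $\zeta$, then no Banach space through which $A$ factors has Szlenk index $\omega^\xi$.
\item If $\xi=1$ or $\xi=\omega^{\zeta+1}$ for some $\zeta$, then $A$ factors through a Banach space of Szlenk index $\omega^\xi$ if and only if some $\gamma<\omega^\xi$ satisfies $Sz(A,2^{-n})\leqslant\gamma^n$ for all $n\in\nn$.
\item If $\xi$ is a sum of two smaller ordinals, then $A$ factors through a Banach space of Szlenk index $\omega^\xi$.
\end{enumerate}
\end{theorem}

The growth condition in (ii) always fails in case (i) and always holds in case (iii). Thus Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{criterion} Let $X$ be a separable Banach space, let $0<\xi<\omega_1$, and let $A:X\to Y$ be an operator with $Sz(A)\leqslant\omega^\xi$. Then $A$ factors through a Banach space $Z$ with $Sz(Z)\leqslant \omega^\xi$ if and only if some $\gamma<\omega^\xi$ satisfies $Sz(A,2^{-n})\leqslant\gamma^n$ for all $n\in\nn$.
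\end{theorem}

The proof in \cite{CN} translates the Szlenk index into regular families of finite sets and renorms a blocking of the decomposition by means of a mixed Schreier space. It estimates the index of the new space using repeated averages, Ramsey theory, and Causey's theorem \cite{Causey} on convex hulls. We work directly with $K=A^*B_{Y^*}$. We cut $K$ into smaller and smaller pieces, in such a way that each piece is exhausted in $\gamma$ steps by pieces of the next generation. The pieces are translated to the origin and magnified, and together with $K$ they form a norming set for $Z$. Their indices in $Z^*$ can then be read off from the construction. We also need the convex hull theorem, and we include a short proof of it. Consequently, nothing beyond the Banach--Alaoglu and Hahn--Banach theorems is assumed.

Several ideas are borrowed. The derivation used in Section 2 and its basic properties are, up to normalization, those of Lancien, Proch\'azka, and Raja \cite{LPR}. The necessity of the growth condition comes, as in \cite{CN}, from Lancien's submultiplicativity inequality \cite{Lancien}. Norming a space by a null sequence of weak$^*$-compact sets and then passing to the convex hull is a device from \cite{Causey, CN}. Our magnification factors play the role of the mixed Schreier weights of \cite{CN}, and magnifying differences is modeled on Grothendieck's argument that a norm compact set lies in the closed convex hull of a null sequence. The second result of \cite{CN}, on universal spaces, is not treated here.

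\section{Szlenk index}

Scalars may be real or complex. In a dual space $E^*$, topological terms refer to the weak$^*$ topology unless the norm is mentioned, and balls are closed norm balls. Limit ordinals are non-zero, and $\alpha(\eta+1)=\alpha\eta+\alpha$.

Let $L\subset E^*$ be compact and let $\ee>0$. The set $s_\ee(L)$ is obtained by removing from $L$ all relatively open subsets of norm diameter at most $\ee$. This operation is iterated transfinitely, with intersections at limit ordinals. The least $\eta$ with $s^\eta_\ee(L)=\varnothing$ is $Sz(L,\ee)$ (it is $\infty$ if there is no such $\eta$), and $Sz(L)=\sup_{\ee>0}Sz(L,\ee)$. The indices of an operator $A:X\to Y$ are those of $A^*B_{Y^*}$, and the indices of a space $Z$ are those of $B_{Z^*}$.

A variant is more convenient. Call a set $\ee$-\emph{small} if finitely many balls of radius $\ee$ cover it. Let $d_\ee(L)$ be obtained by removing from $L$ all relatively open $\ee$-small subsets. Define $d_\ee^\eta(L)$ by iteration, and let $\kappa(L,\ee)$ be the least $\eta$ with $d^\eta_\ee(L)=\varnothing$, or $\infty$. By compactness, $\kappa(L,\ee)\leqslant1$ if and only if $L$ is $\ee$-small, and $\kappa(L,\ee)$ is never a limit ordinal. The index $\kappa(L,\ee)$ is non-decreasing in $L$, non-increasing in $\ee$, and translation invariant, and $\kappa(cL,|c|\ee)=\kappa(L,\ee)$ for $c\neq0$.

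Clearly $d_\ee(L)\subset s_\ee(L)$. If $x^*$ has an $\ee$-small neighborhood in $L$, then removing those covering balls which miss $x^*$ leaves a neighborhood of diameter at most $4\ee$. Hence $s_{4\ee}(L)\subset d_\ee(L)$, and
\begin{equation}\label{compare}
Sz(L,4\ee)\leqslant\kappa(L,\ee)\leqslant Sz(L,\ee).
\end{equation}
In particular, for $\xi>0$ we have $Sz(L)\leqslant\omega^\xi$ if and only if $\kappa(L,\ee)<\omega^\xi$ for all $\ee>0$.

\begin{lemma}\label{basic} Let $L,M\subset E^*$ be compact, let $\ee>0$, and let $\eta$ be an ordinal.
\begin{enumerate}[(i)]
\item If $U$ is open and $U\cap L\subset M$, then $U\cap d^\eta_\ee(L)\subset d^\eta_\ee(M)$.
\item $d^\eta_\ee(L\cup M)\subset d^\eta_\ee(L)\cup d^\eta_\ee(M)$.
\item If $T:F\to E$ is an operator with $\|T\|\leqslant1$ and $\delta\geqslant0$, then
$$d^\eta_{\ee+\delta}(T^*L+\delta B_{F^*})\subset T^*d^\eta_\ee(L)+\delta B_{F^*}.$$
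\end{enumerate}
\end{lemma}

\begin{proof} We induct on $\eta$. Successor steps follow from the case $\eta=1$, applied to the derived sets. Limit steps hold because the derived sets decrease and, for (iii), because they are compact. For $\eta=1$, (i) and (ii) are immediate from the definition.

For (iii) with $\eta=1$, let $y^*\notin T^*d_\ee(L)+\delta B_{F^*}$. The compact set $\{x^*\in L:\|y^*-T^*x^*\|\leqslant\delta\}$ misses $d_\ee(L)$, so it lies in an open set $V$ such that $V\cap L$ is $\ee$-small. The complement of $T^*(L\setminus V)+\delta B_{F^*}$ is then an open neighborhood of $y^*$. Its intersection with $T^*L+\delta B_{F^*}$ lies in the $(\ee+\delta)$-small set $T^*(V\cap L)+\delta B_{F^*}$.
\end{proof}

\begin{lemma}\label{peel} Let $(L_\eta)_{\eta\leqslant\beta}$ be a decreasing family of compact subsets of $E^*$, with $L_\beta=\varnothing$ and $L_\eta=\bigcap_{\zeta<\eta}L_\zeta$ for limit $\eta$. Suppose that for every $\eta<\beta$, each point of $L_\eta\setminus L_{\eta+1}$ has a neighborhood in $L_\eta$ which is contained in a compact set $M$ with $\kappa(M,\ee)\leqslant\sigma$. Then $\kappa(L_0,\ee)\leqslant\sigma\beta$.
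\end{lemma}

\begin{proof} Lemma \ref{basic}(i) gives $d^\sigma_\ee(L_\eta)\subset L_{\eta+1}$. By induction, $d_\ee^{\sigma\eta}(L_0)\subset L_\eta$ for all $\eta\leqslant\beta$.
\end{proof}

\begin{corollary}\label{necessary} Let $\xi>0$, and suppose $A:X\to Y$ factors through a Banach space $Z$ with $Sz(Z)\leqslant\omega^\xi$. Then $Sz(A)\leqslant Sz(Z)$, and some $\gamma<\omega^\xi$ satisfies $Sz(A,2^{-n})\leqslant\gamma^n$ for all $n\in\nn$.
\end{corollary}

\begin{proof} Write $A=JI$, where $I:X\to Z$ has norm at most $1$ and $J:Z\to Y$ has norm at most $C$ for some $C\geqslant1$. Then $A^*B_{Y^*}\subset CI^*B_{Z^*}$. By \eqref{compare} and Lemma \ref{basic}(iii),
$$Sz(A,\ee)\leqslant\kappa(B_{Z^*},\ee/4C)\qquad(\ee>0),$$
so $Sz(A)\leqslant Sz(Z)$. Put $\theta=1/8C$ and $\gamma=\kappa(B_{Z^*},\theta)<\omega^\xi$. By Lemma \ref{basic}(ii), a finite union $M$ of balls of radius $\theta$ satisfies $\kappa(M,\theta\ee)\leqslant\kappa(B_{Z^*},\ee)$. Lemma \ref{peel}, with $L_\eta=d^\eta_\theta(B_{Z^*})$, therefore gives $\kappa(B_{Z^*},\theta\ee)\leqslant\kappa(B_{Z^*},\ee)\gamma$. Since $\theta^n\leqslant2^{-n}/4C$, we get $Sz(A,2^{-n})\leqslant\kappa(B_{Z^*},\theta^n)\leqslant\gamma^n$.
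\end{proof}

\section{Convex hulls}

We write $\cco(L)$ for the weak$^*$-closed convex hull of $L$. The next proposition is a form of the upper estimate in \cite[Theorem 1.1]{Causey}; see \cite{LPR} for earlier results. As in \cite[Section 3]{LPR}, the proof places a slice of $\cco(L)$ close to the convex hull of a simpler subset of $L$.

\begin{proposition}\label{hull} Let $L\subset E^*$ be compact and non-empty, and let $0<\ee<\ee'$. If $\kappa(L,\ee)\leqslant\omega^\alpha$, then $\kappa(\cco(L),\ee')\leqslant\omega^\alpha$.
\end{proposition}

\begin{proof} We induct on $\alpha$, for all $L,\ee,\ee'$ at once. If $\alpha=0$, then $L\subset F+\ee B_{E^*}$ for a finite set $F$. Hence $\cco(L)\subset\mathrm{co}(F)+\ee B_{E^*}$, which is $\ee'$-small because $\mathrm{co}(F)$ is norm compact. If $\alpha$ is a limit ordinal, then $\kappa(L,\ee)\leqslant\omega^\beta$ for some $\beta<\alpha$, and the inductive hypothesis applies.

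Let $\alpha=\beta+1$ and $\sigma=\omega^\beta$. By scaling, assume $L\subset B_{E^*}$. Put $L_j=d^{\sigma j}_\ee(L)$ for $j=0,1,\ldots$, and choose $m\in\nn$ with $L_m=\varnothing$. Let $H$ be the set of continuous affine functions $h:E^*\to\mathbb{R}$ such that $h\geqslant j$ on $L_j$ for every $j$. For $t\geqslant0$, define the compact set
$$C_t=\{x^*\in\cco(L):h(x^*)\geqslant t\text{ for all }h\in H\}.$$
Then $C_0=\cco(L)$. Also $C_t=\varnothing$ for $t\geqslant m$, since the constant $m-1$ belongs to $H$. Fix $0<\delta\leqslant1/2$ with $\ee+4\delta<\ee'$. We will show that each $x^*\in C_t\setminus C_{t+\delta}$ has a neighborhood in $C_t$ contained in a compact set $N$ with $\kappa(N,\ee')\leqslant\sigma$. Lemma \ref{peel}, applied to $C_0,C_\delta,\ldots,C_{n\delta}$ with $n\delta\geqslant m$, then gives $\kappa(\cco(L),\ee')\leqslant\sigma n<\omega^\alpha$.

Choose $h\in H$ with $h(x^*)<t+\delta$, and let
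$$M_j=\{y^*\in L_j:h(y^*)\leqslant j+1/2\},\qquad M=\bigcup_{j<m}M_j.$$
The compact set $M$ is non-empty, for otherwise $h-1/2\in H$ and $h(x^*)\geqslant t+1/2$. Since $h\geqslant j+1$ on $L_{j+1}$, we have $d^\sigma_\ee(M_j)\subset M_j\cap L_{j+1}=\varnothing$. Thus $\kappa(M,\ee)\leqslant\sigma$ by Lemma \ref{basic}(ii). By the inductive hypothesis and Lemma \ref{basic}(iii), the compact convex set $N=\cco(M)+4\delta B_{E^*}$ satisfies $\kappa(N,\ee')\leqslant\sigma$.

It remains to check that $C_t\cap\{h<t+\delta\}\subset N$. Given a unit vector $x\in E$, put
$$a=\max_{y^*\in M}\re y^*(x),\qquad g(y^*)=h(y^*)-\tfrac14\bigl(\re y^*(x)-a\bigr).$$
On $M_j$ we have $g\geqslant h\geqslant j$, and on $L_j\setminus M_j$ we have $g\geqslant h-1/2>j$. So $g\in H$. If $y^*\in C_t$ and $h(y^*)<t+\delta$, then $g(y^*)\geqslant t$ yields
$$\re y^*(x)<a+4\delta=\max_{z^*\in N}\re z^*(x).$$
As $x$ was arbitrary, $y^*\in N$ by the Hahn--Banach theorem.
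\end{proof}

\begin{corollary}\label{norming} Suppose $D\subset Z^*$ is compact and $\|z\|=\max_{z^*\in D}|z^*(z)|$ for all $z\in Z$. If $Sz(D)\leqslant\omega^\xi$, then $Sz(Z)\leqslant\omega^\xi$.
\end{corollary}

\begin{proof} Let $L$ be the union of $\pm D$ and, in the complex case, $\pm iD$. By Lemma \ref{basic}(ii), $\kappa(L,\ee)\leqslant\omega^\xi$ for all $\ee>0$. By the Hahn--Banach theorem, $B_{Z^*}\subset2\,\cco(L)$. Now apply Proposition \ref{hull} and \eqref{compare}.
\end{proof}

\section{Factorization}

\begin{proof}[Proof of Theorem \ref{criterion}] Necessity is Corollary \ref{necessary}. For sufficiency, let $\gamma<\omega^\xi$ satisfy the growth condition. Scaling $A$ down preserves this condition, so we may assume $\|A\|\leqslant1/2$. Put $K=A^*B_{Y^*}$.

\medskip
\noindent\emph{Step 1: The scales.} For $k\geqslant0$, let $\delta_k=2^{-2^k}$, so that $\delta_{k+1}=\delta_k^2$. Let $N_k$ be the least positive integer with $\kappa(K,\delta_{k+1})\leqslant\gamma^{N_k}$. By the growth condition and \eqref{compare}, $N_k\leqslant2^{k+1}$. Put $n_0=0$ and $n_{k+1}=n_k+N_k$. Define $r_0>r_1>\ldots$ by requiring that $r_{n_k}=\delta_k^{1/2}$ for every $k$, and that $r_j$ decrease geometrically from $\delta_k^{1/2}$ to $\delta_k$ as $j$ runs from $n_k$ to $n_{k+1}$. Thus
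$$r_{j+1}/r_j=2^{-2^{k-1}/N_k}\leqslant2^{-1/4}\qquad(n_k\leqslant j<n_{k+1}).$$
We claim that for every $\ee>0$ there are $m,l\in\nn$ such that
\begin{equation}\label{scales}
\gamma^m<\omega^\xi\qquad\text{and}\qquad r_{j+m}\leqslant\ee r_j\quad\text{for all }j\geqslant l.
\end{equation}
If all finite powers of $\gamma$ are less than $\omega^\xi$, take any $m$ with $2^{-m/4}\leqslant\ee$. Otherwise $(N_k)$ is bounded, because $\kappa(K,\delta_{k+1})<\omega^\xi$ for all $k$. In that case $r_{j+1}/r_j\to0$, and we take $m=1$.

\medskip
\noindent\emph{Step 2: The pieces.} Since $X$ is separable, the topology of $K$ has a countable base $\mathcal{U}$. Let $\PP$ be the smallest collection of compact subsets of $K$ which contains $K$ and is closed under the operations
$$P\mapsto P\cap\overline{U}\quad(U\in\mathcal{U}),\qquad\qquad P\mapsto d^\eta_{\delta_k}(P)\quad(k\geqslant0,\ \eta\text{ an ordinal}).$$
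The second operation gives $\varnothing$ whenever $\eta\geqslant\omega^\xi$, and $\omega^\xi$ is countable. Hence $\PP$ is countable. For $n_k\leqslant j\leqslant n_{k+1}$, let
$$\PP_j=\{P\in\PP:P\text{ is }\delta_k\text{-small and }\kappa(P,\delta_{k+1})\leqslant\gamma^{n_{k+1}-j}\}.$$
At $j=n_k$ this formula gives all $\delta_k$-small members of $\PP$, and at $j=n_{k+1}$ it gives all $\delta_{k+1}$-small members. So the definition is consistent. Note that $K\in\PP_0$, and that every member of $\PP_j$ is $r_j$-small, since $r_j\geqslant\delta_k$.

\medskip
\noindent\emph{Step 3: The space.} Let $(x_n)$ be dense in $X$. List all pairs $(j,P)$ with $\varnothing\neq P\in\PP_j$ as $(j_i,P_i)$, $i\in\nn$, and write $\rho_i=r_{j_i}$. Since $P_i$ is compact and $\rho_i$-small, it is a finite union of non-empty compact sets $Q$, each satisfying
$$\|x^*-y^*\|\leqslant2\rho_i\quad\text{and}\quad|(x^*-y^*)(x_n)|\leqslant\rho_i/i\qquad(x^*,y^*\in Q,\ n\leqslant i).$$
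Pick a point $x^*_Q$ in each of these sets, and let
$$D_i=\bigcup_Q\rho_i^{-1}(Q-x^*_Q)\quad(i\in\nn),\qquad D_0=K,\qquad D=\bigcup_{i=0}^\infty D_i.$$
Then $0\in D\subset2B_{X^*}$, and every neighborhood of $0$ contains all but finitely many $D_i$. It follows that $D$ is compact, and that each non-zero point has a neighborhood which meets only finitely many $D_i$.

Let $Z$ be the Banach space obtained from the seminorm $|x|=\max_{x^*\in D}|x^*(x)|$ on $X$ by dividing out its kernel and completing. Since $\|Ax\|\leqslant|x|\leqslant2\|x\|$, the operator $A$ factors through $Z$. The canonical map $X\to Z$ has dense range, so its adjoint identifies $Z^*$ with a linear subspace of $X^*$. Under this identification $D\subset B_{Z^*}$, and the two weak$^*$ topologies agree on the compact set $B_{Z^*}$. We write $\kappa_Z$ for the index computed in $Z^*$, and keep $\kappa$ for the index in $X^*$. Each of the sets $Q$ above lies in $x^*_Q+\rho_iB_{Z^*}$, and therefore
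\begin{equation}\label{small}
\kappa_Z(P,r_j)\leqslant1\qquad(P\in\PP_j).
\end{equation}

\medskip
\noindent\emph{Step 4: The index of a piece.} We first record the following principle.
\begin{quote}
$(*)$ Let $P\in\PP$ and $\kappa(P,\delta_{k+1})\leqslant\alpha\beta$. Suppose that $\kappa_Z(Q,\ee)\leqslant\sigma$ whenever $Q\in\PP$, $Q\subset P$, and $\kappa(Q,\delta_{k+1})\leqslant\alpha$. Then $\kappa_Z(P,\ee)\leqslant\sigma\beta$.
\end{quote}
To see this, let $L_\eta=d^{\alpha\eta}_{\delta_{k+1}}(P)$, computed in $X^*$. Each point of $L_\eta\setminus L_{\eta+1}$ lies in some $U\in\mathcal{U}$ with $\overline{U}\cap L_{\eta+1}=\varnothing$. The set $Q=L_\eta\cap\overline{U}$ is a neighborhood of that point in $L_\eta$. It belongs to $\PP$, and $d^\alpha_{\delta_{k+1}}(Q)\subset Q\cap L_{\eta+1}=\varnothing$. Hence $\kappa_Z(Q,\ee)\leqslant\sigma$, and $(*)$ follows from Lemma \ref{peel} applied in $Z^*$.

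We use $(*)$ twice. First, every $\delta_{k+1}$-small $Q\in\PP$ belongs to $\PP_{n_{k+1}}$, so $\kappa_Z(Q,\delta_k)\leqslant1$ by \eqref{small}. Taking $P=K$ and $\alpha=\sigma=1$, we obtain $\kappa_Z(K,\delta_k)\leqslant\kappa(K,\delta_{k+1})$ for all $k$. Thus
\begin{equation}\label{whole}
\kappa_Z(K,\ee)<\omega^\xi\qquad(\ee>0).
\end{equation}
Second, we claim that
\begin{equation}\label{piece}
\kappa_Z(P,r_{j+m})\leqslant\gamma^m\qquad(j,m\geqslant0,\ P\in\PP_j).
\end{equation}
For $m=0$ this is \eqref{small}. Assume it holds for some $m$ and all $j$. Let $P\in\PP_j$, where $n_k\leqslant j<n_{k+1}$, and put $\alpha=\gamma^{n_{k+1}-j-1}$. Then $\kappa(P,\delta_{k+1})\leqslant\alpha\gamma$. Any $Q\in\PP$ with $Q\subset P$ and $\kappa(Q,\delta_{k+1})\leqslant\alpha$ belongs to $\PP_{j+1}$, and so satisfies $\kappa_Z(Q,r_{j+1+m})\leqslant\gamma^m$. By $(*)$, $\kappa_Z(P,r_{j+m+1})\leqslant\gamma^{m+1}$, which proves \eqref{piece}.

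\medskip
\noindent\emph{Step 5: The index of $Z$.} Fix $\ee>0$, choose $m,l$ as in \eqref{scales}, and let
$$\sigma=\max\{\gamma^m,\kappa_Z(K,\ee r_l)\}.$$
By \eqref{scales} and \eqref{whole}, $\sigma<\omega^\xi$. Since $r_l<1$, we have $\kappa_Z(D_0,\ee)\leqslant\sigma$. For $i\geqslant1$, the set $D_i$ is a finite union of translates of compact subsets of $\rho_i^{-1}P_i$, so Lemma \ref{basic}(ii) gives
$$\kappa_Z(D_i,\ee)\leqslant\kappa_Z(P_i,\ee\rho_i).$$
If $j_i\geqslant l$, then $\ee\rho_i\geqslant r_{j_i+m}$, and the right side is at most $\gamma^m$ by \eqref{piece}. If $j_i<l$, it is at most $\kappa_Z(K,\ee r_l)$. Thus $\kappa_Z(D_i,\ee)\leqslant\sigma$ for every $i\geqslant0$.

Near any non-zero point, $D$ agrees with a finite union of the sets $D_i$. By Lemma \ref{basic}(i) and (ii), $d^\sigma_\ee(D)\subset\{0\}$ in $Z^*$, and hence $\kappa_Z(D,\ee)\leqslant\sigma+1<\omega^\xi$. Since $\ee$ was arbitrary and $D$ norms $Z$, Corollary \ref{norming} gives $Sz(Z)\leqslant\omega^\xi$.
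\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By Corollary \ref{necessary}, if $A$ factors through a space of index at most $\omega^\xi=Sz(A)$, then that index equals $\omega^\xi$. By Theorem \ref{criterion}, such a factorization exists if and only if the growth condition holds. This proves (ii).

In case (i), any $\gamma<\omega^\xi$ satisfies $\gamma\leqslant\omega^{\omega^\eta}$ for some $\eta<\zeta$. Then $\gamma^n\leqslant\omega^{\omega^{\eta+1}}$ for all $n\in\nn$. The growth condition would give $Sz(A)\leqslant\omega^{\omega^{\eta+1}}<\omega^\xi$, so it fails.

In case (iii), write $\xi=\alpha+\beta$ with $\alpha,\beta<\xi$, and let $\gamma=\max\{\omega^\alpha,\omega^\beta,Sz(A,1/2)\}$. Then $\gamma<\omega^\xi$, since $Sz(A,1/2)\leqslant\kappa(A^*B_{Y^*},1/8)<\omega^\xi$. We have $Sz(A,1/2)\leqslant\gamma$, and $Sz(A,2^{-n})\leqslant\omega^\alpha\omega^\beta\leqslant\gamma^n$ for $n\geqslant2$. So the growth condition holds.
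\end{proof}

\begin{rem}\upshape Theorem \ref{criterion} also contains Brooker's estimate for separable domains. If $Sz(A)\leqslant\omega^\xi$ with $\xi<\omega_1$, apply the theorem to $\xi+1$ with $\gamma=\omega^\xi$. This factors $A$ through a space of Szlenk index at most $\omega^{\xi+1}$.
\end{rem}

\end{document}
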